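\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amscd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\br}{\bar r}

\begin{document}

\title[Strongly elliptic ideals and Serre duality]
{Strongly elliptic ideals and Serre duality on the minimally elliptic cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a two-dimensional excellent normal local domain which
contains its algebraically closed residue field. Okuma, Rossi, Watanabe
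and Yoshida characterized the condition $p_g(A)=1$ by the normal Hilbert
coefficients of the integrally closed $\m$-primary ideals, and
determined which of these ideals are normal when it holds. We give
short self-contained proofs of both theorems. The new point is that
the multiplication $I\times I\to\ol{I^2}/QI$ is computed by the Serre
duality pairing on the minimally elliptic cycle. This reduces the
normality criterion to a comparison of two dimensions.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Throughout, $(A,\m)$ is an excellent normal local domain of dimension
two containing an algebraically closed field $k=A/\m$, and $I$ is an
integrally closed $\m$-primary ideal. A bar denotes integral closure,
and $I$ is \emph{normal} when $\ol{I^n}=I^n$ for all $n\ge1$. The
\emph{normal Hilbert coefficients} $\bar e_i(I)$ are defined by
\[
\ell_A(A/\ol{I^{n+1}})=\bar e_0(I)\binom{n+2}{2}-\bar e_1(I)(n+1)
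+\bar e_2(I)\qquad(n\gg0).
\]
Given a minimal reduction $Q$ of $I$, the \emph{normal reduction number}
$\br(I)$ is the least $r\ge1$ such that $\ol{I^{n+1}}=Q\ol{I^n}$ for all
$n\ge r$.

These invariants can be read on a resolution $X\to\Spec A$ on which
$I\cO_X=\cO_X(-Z)$ for a cycle $Z>0$. In this situation one writes
$I=I_Z$ and
\[
p_g(A)=h^1(\cO_X),\qquad q(nI)=h^1(\cO_X(-nZ))\quad(n\ge0),
\]
where $h^i(\cF)=\ell_A(H^i(X,\cF))$. Following \cite{OWY1,ORWY}, we call
$I$ a \emph{$p_g$-ideal} if $q(I)=p_g(A)$, \emph{elliptic} if
$\br(I)=2$, and \emph{strongly elliptic} if $\bar e_2(I)=1$. The ring
$A$ is a \emph{strongly elliptic singularity} if $p_g(A)=1$.

By Lipman \cite{Li}, all such ideals are normal when $p_g(A)=0$.
Okuma, Rossi, Watanabe and Yoshida settled the next case in two theorems
\cite[Theorems 3.14 and 3.23]{ORWY}. The purpose of this note is to
reprove them more simply.

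\medskip
\noindent\textbf{Theorem A.} (See Theorem \ref{t:A}.)
\emph{Suppose $p_g(A)>0$. Then $A$ is a strongly elliptic singularity if
and only if each integrally closed $\m$-primary ideal of $A$ is a
$p_g$-ideal or is strongly elliptic.}

\medskip
\noindent\textbf{Theorem B.} (See Theorem \ref{t:B}.)
\emph{Suppose $p_g(A)=1$. Let $I=I_Z$ be elliptic, or equivalently not a
$p_g$-ideal, and let $D$ be the minimally elliptic cycle on $X$. Then
\[
I\text{ is normal}\iff I^2=\ol{I^2}\iff -ZD\ge3,
\]
and $I^2=QI$ when $-ZD\le2$.}

\medskip
In \cite{ORWY}, Theorem A is a quick consequence of Kato's Riemann--Roch
formula \cite{Ka}, results of \cite{OWY2}, and a list of
characterizations of strongly elliptic ideals. We keep the idea of
testing on an ideal with $q(I)=0$, and obtain all that is needed from two
exact sequences and Serre vanishing.

The substantial simplification concerns Theorem B, where most of the
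work lies. The proof in \cite{ORWY} has three stages. Sections are lifted
from $D$ to $X$ by means of computation sequences and R\"ohr's vanishing
theorem. Multiplication of sections on the possibly non-reduced curve $D$
is shown to be surjective, by a vanishing theorem of Franciosi and Tenni
and a local study of finite subschemes of $D$. Finally, elements of
$\ol{I^2}$ are approximated by elements of $I^2$ modulo
$H^0(\cO_X(-2Z-mD))$ for growing $m$.

We use none of these tools. Since $\ol{I^2}/QI$ has length one, it is
enough to find a single product of two elements of $I$ outside $QI$.
Serre duality on $D$ shows that, for $c\in I$ and $Q=(a,b)$,
\[
cI\subset QI\iff c|_D\in k\,a|_D+k\,b|_D .
\]
The restrictions $c|_D$ fill a vector space of dimension $-ZD$, and
Theorem B follows.

The ingredients have earlier sources. The formulas of Section 2 are known
\cite{Hun,Ka,OWY2}, and we include their proofs. Combining Castelnuovo's
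base point free pencil trick with duality is a classical device for line
bundles on curves; compare the duality theorem of Green \cite{Gr}. The
triviality of $\omega_D$ belongs to the theory of Laufer \cite{La} (see
also \cite[Chapter 4]{Re}), and our proof of it uses the ``automatic
adjunction'' argument of \cite[Lemma 2.4]{CFHR}. For Gorenstein $A$, the
product $I\times I\to\ol{I^2}/QI$ also appears in the study of normal
tangent cones in \cite{OWY3}. Here duality is applied on $D$, so $A$ need
not be Gorenstein. The characteristic of $k$ is arbitrary.

\section{Preliminaries and the sequence $q(nI)$}

Let $X\to\Spec A$ be a resolution with exceptional set $E=\bigcup E_i$.
A \emph{cycle} is a divisor supported on $E$. For a cycle $C>0$ put
$\chi(C)=h^0(\cO_C)-h^1(\cO_C)$. We take only the following general facts
for granted.

\begin{enumerate}
\item[(F1)] Each $I$ is of the form $I_Z$ on some resolution, and then
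$\ol{I^n}=H^0(\cO_X(-nZ))$. Conversely, if $Z>0$ and $\cO_X(-Z)$ is
globally generated, then $H^0(\cO_X(-Z))$ is an integrally closed
$\m$-primary ideal of this form (see \cite[\S6]{Li}). A minimal reduction
$Q$ of $I$ has two generators, and $Q\cO_X=I\cO_X$.

\item[(F2)] For coherent $\cF$ on $X$, the module $H^1(\cF)$ has finite
length and $H^2(\cF)=0$. Hence a surjection of coherent sheaves induces a
surjection on $H^1$.

\item[(F3)] A cycle $C>0$ is a projective Gorenstein curve over $k$.
Riemann--Roch gives $\chi(\cO_C(F))=\chi(C)+FC$ for a divisor $F$ on $X$.
By Serre duality, the pairing
$\Hom(\cF,\omega_C)\times H^1(\cF)\to H^1(\omega_C)\to k$ is perfect for
each coherent $\cO_C$-module $\cF$.

\item[(F4)] If $E\ne\emptyset$, there is a cycle $Y>0$ with $\cO_X(-Y)$
ample. Indeed, the intersection form is negative definite
\cite[\S14]{Li}, so some $Y>0$ has $YE_i<0$ for all $i$, and ampleness
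can be tested on the closed fibre.
\end{enumerate}

From now on $I=I_Z$, $\cL=\cO_X(-Z)$, and $q_n=q(nI)=h^1(\cL^n)$. In
particular $q_0=p_g(A)$.

\begin{prop}\label{p:e2}
The sequence $q_n$ is non-increasing. If $q_\infty$ denotes its eventual
value, then $\bar e_2(I)=p_g(A)-q_\infty$.
\end{prop}

\begin{proof}
As $k$ is infinite, some $h\in I$ generates $\cL$ at the generic point of
every $E_i$. The zero scheme $H$ of this section of $\cL$ meets $E$ in a
finite set. It is therefore finite over $\Spec A$, and so affine. The
sequence
\[
0\to\cL^n\xrightarrow{\ h\ }\cL^{n+1}\to\cL^{n+1}|_H\to0
\]
now gives $q_{n+1}\le q_n$.

For $n\ge1$, counting lengths in the cohomology sequence of
$0\to\cL^n\to\cO_X\to\cO_{nZ}\to0$ gives
\[
\ell_A(A/\ol{I^n})=\chi(nZ)+p_g(A)-q_n .
\]
Here $\chi(nZ)=\sum_{j=0}^{n-1}\chi(\cL^j|_Z)=n\chi(Z)-\binom n2Z^2$ is a
polynomial in $n$ with no constant term. For large $n$ the left side is
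$\bar e_0(I)\binom{n+1}2-\bar e_1(I)n+\bar e_2(I)$. Comparing constant
terms proves the formula.
\end{proof}

Fix a minimal reduction $Q=(a,b)$ of $I$. Since $a$ and $b$ generate
$\cL$, the Koszul sequence
\begin{equation}\label{e:K}
0\to\cL^{n-1}\xrightarrow{\ \binom{-b}{a}\ }(\cL^n)^{\oplus2}
\xrightarrow{\ (a\ \,b)\ }\cL^{n+1}\to0
\end{equation}
is exact and locally split. For $n\ge1$ it yields the exact sequence
\begin{equation}\label{e:long}
0\to\ol{I^{n+1}}/Q\ol{I^n}\to H^1(\cL^{n-1})\to H^1(\cL^n)^{\oplus2}
\to H^1(\cL^{n+1})\to0 .
\end{equation}
This lets us pass between the usual descriptions of our ideals.

\begin{cor}\label{c:def}
\begin{enumerate}
\item $I$ is a $p_g$-ideal if and only if $\br(I)=1$, if and only if
$\bar e_2(I)=0$.
\item $I$ is strongly elliptic if and only if $\br(I)=2$ and
$\ell_A(\ol{I^2}/QI)=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $\lambda_n=\ell_A(\ol{I^{n+1}}/Q\ol{I^n})$. By \eqref{e:long},
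$\lambda_n=q_{n-1}-2q_n+q_{n+1}$. Since $q_n$ is eventually constant,
\[
\sum_{n\ge1}\lambda_n=p_g(A)-q_1,\qquad
\sum_{n\ge1}n\lambda_n=p_g(A)-q_\infty=\bar e_2(I).
\]
Both assertions follow, because the $\lambda_n$ are non-negative
integers.
\end{proof}

\section{Strongly elliptic ideals and normality}

The characterization of strongly elliptic singularities needs only
Proposition \ref{p:e2}.

\begin{thm}\label{t:A}
If $p_g(A)>0$, the following are equivalent:
\begin{enumerate}
\item $p_g(A)=1$.
\item Each integrally closed $\m$-primary ideal of $A$ is a $p_g$-ideal
or is strongly elliptic.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Longrightarrow(2)$: If $I$ is not a $p_g$-ideal, then $q_1=0$. Hence
$q_\infty=0$ and $\bar e_2(I)=1$.

$(2)\Longrightarrow(1)$: Take $Y$ as in (F4), and let $Z$ be a large
multiple of $Y$. By Serre's theorems, $\cO_X(-Z)$ is globally generated
and has no $H^1$. The ideal $I=I_Z$ then has $q_1=q_\infty=0$. It is not
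a $p_g$-ideal, so $1=\bar e_2(I)=p_g(A)$.
\end{proof}

We turn to normality. Recall from \cite{La} that the \emph{minimally
elliptic cycle} $D>0$ is defined by the conditions $\chi(D)=0$ and
$\chi(C)>0$ for $0<C<D$. We use nothing about $D$ beyond this definition.

\begin{lem}\label{l:D}
Assume $p_g(A)=1$, and let $D$ be the minimally elliptic cycle on $X$.
\begin{enumerate}
\item $H^0(\cO_D)=k$, and restriction $H^1(\cO_X)\to H^1(\cO_D)$ is
bijective.
\item For each globally generated invertible sheaf $\cM$ on $X$,
restriction $H^0(\cM)\to H^0(\cM|_D)$ is surjective.
\item $\omega_D\cong\cO_D$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For any cycle $C>0$ we have $h^0(\cO_C)\ge1$, and $H^1(\cO_C)$ is a
quotient of $H^1(\cO_X)\cong k$. Thus $\chi(C)\ge0$, and equality forces
$h^0(\cO_C)=h^1(\cO_C)=1$. Apply this to $D$.

(2) By (1) and the sequence $0\to\cO_X(-D)\to\cO_X\to\cO_D\to0$, we have
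$H^1(\cO_X(-D))=0$. Since $\cM(-D)$ is a quotient of a finite direct sum
of copies of $\cO_X(-D)$, also $H^1(\cM(-D))=0$.

(3) Choose a minimal cycle $C$ with $0<C\le D$ and $H^1(\cO_C)\ne0$.
Duality provides a nonzero map $s\colon\cO_C\to\omega_C$. Its image, being
a subsheaf of $\omega_C$, is pure of dimension one. As $X$ is regular,
this image is $\cO_{C'}$ for a cycle $0<C'\le C$. Then
$\Hom(\cO_{C'},\omega_C)\ne0$, so $H^1(\cO_{C'})\neq0$ and $C'=C$.
Hence $s$ is an injection of invertible sheaves on $C$, and its cokernel
has finite length
\[
\chi(\omega_C)-\chi(\cO_C)=-2\chi(C)\le0 .
\]
So $s$ is an isomorphism and $\chi(C)=0$. The latter forces $C=D$.
\end{proof}

\begin{thm}\label{t:B}
Assume $p_g(A)=1$, and let $D$ be the minimally elliptic cycle on $X$.
Then $I=I_Z$ is elliptic if and only if it is not a $p_g$-ideal. In that
case $-ZD\ge2$, and for any minimal reduction $Q$ of $I$ the following
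are equivalent:
\begin{enumerate}
\item $I$ is normal.
\item $I^2=\ol{I^2}$.
\item $I^2\ne QI$.
\item $-ZD\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
A $p_g$-ideal has $\br(I)=1$ by Corollary \ref{c:def}. Suppose that $I$
is not a $p_g$-ideal, so that $q_n=0$ for all $n\ge1$. Then
\eqref{e:long} shows that $\ol{I^{n+1}}=Q\ol{I^n}$ for $n\ge2$, and that
the connecting map
\[
\delta\colon\ol{I^2}\to H^1(\cO_X)\cong k
\]
is surjective with kernel $QI$. In particular $I$ is elliptic.

\smallskip
$(1)\Longleftrightarrow(2)$: This follows by induction from
$\ol{I^{n+1}}=Q\ol{I^n}$ for $n\ge2$.

\smallskip
$(2)\Longleftrightarrow(3)$: We have $QI\subset I^2\subset\ol{I^2}$ and
$\ell_A(\ol{I^2}/QI)=1$.

\smallskip
$(3)\Longleftrightarrow(4)$: Put $\cN=\cL|_D$ and $V=H^0(\cN)$, and let
$W\subset V$ be the span of $a|_D$ and $b|_D$. The restriction $I\to V$
is surjective by Lemma \ref{l:D}(2). Since $H^1(\cN)$ is a quotient of
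$H^1(\cL)=0$, Riemann--Roch gives $\dim V=-ZD$. Also $\dim W=2$.
Otherwise one section would generate $\cN$, giving $\cN\cong\cO_D$ and
$H^1(\cN)\neq0$. Hence $-ZD\ge2$, and it suffices to show that
\begin{equation}\label{e:key}
cI\subset QI\iff c|_D\in W\qquad(c\in I).
\end{equation}
Indeed, \eqref{e:key} implies that $I^2=QI$ exactly when $V=W$, that is,
when $-ZD=2$.

Restrict \eqref{e:K} to $D$ for $n=0$ and $n=1$. The sequences stay
exact, and multiplication by any $v\in V$ maps the first to the second:
\[
\begin{CD}
0@>>>\cN^{-1}@>>>\cO_D^{\oplus2}@>>>\cN@>>>0\\
@. @VVvV @VVvV @VVvV @.\\
0@>>>\cO_D@>>>\cN^{\oplus2}@>>>\cN^{2}@>>>0.
\end{CD}
\]
Let $\partial\colon V\to H^1(\cN^{-1})$ be the connecting map of the top
row. Its kernel is $W$, because $H^0(\cO_D)=k$. Connecting maps commute
with restriction to $D$ and with the vertical arrows. So for $c,c'\in I$
we have
\[
\delta(cc')|_D=c'|_D\cdot\partial(c|_D)\quad\text{in }H^1(\cO_D).
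\]
Now $\ker\delta=QI$, the map $H^1(\cO_X)\to H^1(\cO_D)$ is injective, and
$I\to V$ is surjective. Therefore $cI\subset QI$ if and only if
$v\cdot\partial(c|_D)=0$ for all $v\in V$. Since $\omega_D\cong\cO_D$,
Serre duality says that the product
\[
H^0(\cN)\times H^1(\cN^{-1})\to H^1(\cO_D)
\]
is nondegenerate. The condition is thus equivalent to
$\partial(c|_D)=0$, that is, to $c|_D\in W$. This proves \eqref{e:key}.
\end{proof}

\begin{rem}
The proof also describes the higher powers. If $-ZD\ge3$, choose any
$c\in I$ with $c|_D\notin W$. Then $\ol{I^2}=(a,b,c)I$ by \eqref{e:key},
and hence $\ol{I^n}=(a,b,c)^{n-1}I$ for all $n\ge2$.

If $-ZD=2$, the image of $I^n$ in $H^0(\cN^n)$ is spanned by the $n+1$
monomials of degree $n$ in $a|_D$ and $b|_D$. On the other hand,
$\ol{I^n}$ maps onto $H^0(\cN^n)$, which has dimension $2n$. So
$I^n\ne\ol{I^n}$ for every $n\ge2$, in agreement with
\cite[Proposition 3.16]{ORWY}.
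\end{rem}

\end{document}
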